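# Covers of small degree for surgered torus bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masters showed that many Dehn fillings of certain once-punctured torus bundles have a finite cover with positive first Betti number. Agol's theorem now gives such a cover for every closed hyperbolic 3-manifold, but does not bound its degree. We bound the degree of a cover whose fundamental group maps onto the free group $F_2$. For almost every monodromy the bound is polynomial in the slope, for all slopes far from the boundary of the fibre. For Masters's fillings it is linear or quadratic. For the figure-eight knot and the other hyperbolic twist knots it is linear, for all but finitely many slopes.

## 1. Introduction

For a group $G$, let $d(G)$ be the least index of a subgroup that maps onto $F_2$. For a manifold $M$ put $d(M)=d(\pi_1M)$. The corresponding cover has $b_1\ge2$, so it is Haken if it is irreducible.

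We use the notation of [M1]. The twist $D_x$ fixes $x$ and sends $y$ to $yx$. The twist $D_y$ fixes $y$ and sends $x$ to $yx$. A word $h$ in these twists defines a once-punctured torus bundle $M_h$, with
$$\pi_1M_h=\langle x,y,\alpha\mid \alpha^{-1}x\alpha=h(x),\ \alpha^{-1}y\alpha=h(y)\rangle .$$
The boundary of the fibre is $\beta=x^{-1}yxy^{-1}$, and $M_h(\mu,\lambda)$ is the filling along $\alpha^\mu\beta^\lambda$. We also write $h$ for the matrix of $h$ in $SL_2(\mathbb Z)$, which determines $M_h$.

### Known results

Let
$$h=D_x^{r_1}D_y^{s_1}\cdots D_x^{r_k}D_y^{s_k},\qquad m\mid s_i\ \text{ for all } i,\qquad R=\textstyle\sum r_i. \tag{1}$$
Extending work of Baker [Ba], Masters [M1, Theorem 1.3] proved that $M_h(\mu,\lambda)$ has a finite cover with $b_1>0$ in these cases:

- (i) $m\ge6$ is even or $m=7$, and $|\lambda|>1$, with finitely many exceptions;
- (ii) $m\ge5$ is odd, $m\ne7$, and $\frac1{|R\mu-\lambda|}+\frac1{|R\mu-2\lambda|}+\frac1{|\lambda|}<1$;
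- (iii) $m=4$ and $\frac2{|R\mu-2\lambda|}+\frac1{|\lambda|}<1$.

Dunfield and Thurston [DT], generalizing Boyer and Zhang [BZ], obtained such covers for all nontrivial surgeries on the figure-eight knot and for most fillings of the Whitehead link. Cooper and Long [CL] and Masters [M2] found Haken covers of further families of fillings.

The best qualitative result is Agol's theorem [A], which builds on work of Kahn–Markovic and Wise: $d(M)<\infty$ for every closed hyperbolic 3-manifold $M$. It gives no bound on $d(M)$.

Bounds can be extracted from some of the older constructions. For example, Masters's covers in case (ii) have degree at least the least common multiple of three linear forms in the slope, which is typically cubic. I know of no earlier polynomial bound for generic monodromies, or for all but finitely many surgeries on a hyperbolic knot in $S^3$, even for the weaker conclusion $b_1>0$.

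In general the degree must grow with the slope. If $\operatorname{lcm}(1,\dots,n)$ divides $q$, then $1/q$ surgery on a knot has no nontrivial connected cover of degree at most $n$. Indeed, the $q$-th power of the longitude acts trivially on the sheets, and hence so does the meridian.

### New results

Call a subset of $SL_2(\mathbb Z)$ *negligible* if, for every $\epsilon>0$, it meets less than a proportion $\epsilon$ of the cosets of some finite-index subgroup. "Almost every" means outside a negligible set. A lazy random walk on $SL_2(\mathbb Z)$ avoids a negligible set with probability tending to 1.

**Theorem A.** *In each of the following cases there is $C=C(h)$ such that*
$$d(M_h(\mu,\lambda))\le(|\mu|+|\lambda|)^C .$$

1. *For almost every $h$, and all slopes with $|\mu|\ge C$.*
2. *For almost every $h$ with $\operatorname{tr}h\equiv2$ modulo $5$ or modulo $6$, and all but finitely many slopes. These monodromies have density $13/32$.*
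3. *For every hyperbolic $h$ with $\operatorname{tr}h\equiv2$ modulo $4$, $5$ or $6$, and all $(\mu,\lambda)$ outside finitely many lines. For the moduli $5$ and $6$ the bound improves to $C(|\mu|+|\lambda|)$.*

The next theorem contains Masters's theorem, and extends case (i) to every $m\geq 6$.

**Theorem B.** *There is an absolute constant $C$ with the following properties. Let $h$ be as in (1), and put $L=|R\mu|+|\lambda|$.*

1. *In cases (ii) and (iii), $d(M_h(\mu,\lambda))\le CmL$.*
2. *If $m\ge6$, then for all but finitely many slopes with $|\lambda|>1$ we have $d(M_h(\mu,\lambda))\le CmL^2$. The bound improves to $CmL$ if also $|R\mu-2\lambda|\ge3$ and $|R\mu-3\lambda|\ge3$.*

Let $W(r/s,p/q)$ be a filling of the Whitehead link exterior, with signs as in Section 6. Filling one cusp along an integer $r$ gives the bundle with monodromy $D_xD_y^{-r}$, of trace $2-r$. Filling it along $1/s$ gives a twist knot exterior. The next theorem includes every hyperbolic member of both families.

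**Theorem C.** *If $|r-2s|\ge3$, there is $C=C(r,s)$ such that*
$$d(W(r/s,p/q))\le C(|p|+|q|)$$
*for all but finitely many $p/q$. For $p/q$ surgery on the figure-eight knot, $d\le2(|p|+4|q|)$ whenever $|p|+4|q|\ge336$.*

Theorem A rests on a result about free groups.

**Theorem D.** *Let $F$ be free of finite rank $r\geq2$. Let $w_1,\dots,w_k\in F$ be nontrivial elements that are not proper powers, with $w_i$ not conjugate to $w_j^{\pm1}$ for $i\ne j$. There is $C$ such that for all $n_1,\dots,n_k\ge C$,*
$$d\big(F/\langle\!\langle w_1^{n_1},\dots,w_k^{n_k}\rangle\!\rangle\big)\le(\max n_i)^C .$$

Largeness of quotients by high powers was studied by Lackenby [L] and by Olshanskii and Osin [OO]. The point of Theorem D is the polynomial bound, with no divisibility condition on the exponents.

The proofs do not use the theorems of Agol or Wise. We do not treat every monodromy, the exponents in Theorems A and D are not explicit, and we do not claim that the bounds are sharp.

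## 2. Triangle groups

We constantly use two facts: $d(G)\le d(\bar G)$ for a quotient $\bar G$ of $G$, and $d(G)\le[G:H]\,d(H)$ for a subgroup $H$.

Put $\Delta(l,m,n)=\langle u,v\mid u^l,v^m,(uv)^n\rangle$. It is *hyperbolic* if $1/l+1/m+1/n<1$.

**Lemma 1.** *There is an absolute constant $C$ such that $d(\Delta(l,m,n))\le C\max(l,m,n)$ for every hyperbolic triangle group.*

*Proof.* A transitive action of $\Delta$ on a finite set defines a branched cover of the sphere. A point stabilizer maps onto the fundamental group of the covering surface. So it suffices to find a small action of genus at least 2.

Passing to a quotient, assume that the triple is minimal under divisibility among hyperbolic triples, with $l\le m\le n$. The finitely many triples with $n<49$ only affect $C$, since each of these groups contains a surface group of finite index. So let $n\ge49$. Then $n$ is prime, since otherwise we could replace it by a proper divisor that is at least 7. Minimality also shows that either $l=2$, or $l$ and $m$ are both odd.

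Put $v(k)=(k-1)\lfloor n/k\rfloor$. For $3\le k\le n/2$ we have $v(k)\ge(2n-4)/3$. To see this, use $v(k)\ge n+2-k-(n+1)/k$ when $k\le(n+1)/3$, and $v(k)\ge2(k-1)$ otherwise. For all $2\le k\le n$ we have $v(k)\ge(n-1)/2$.

*Case 1: $v(l)+v(m)\ge n+3$.* The *defect* of a permutation in $S_n$ is $n$ minus its number of cycles. By Edmonds, Kulkarni and Stong [EKS] (see also [PP, Theorem 2.7]), two cycle types of total defect $v$ have representatives whose product is an $n$-cycle, provided that $v\ge n-1$ and $v\equiv n-1 \pmod 2$.

Take $\lfloor n/l\rfloor$ cycles of length $l$ for the first type and $\lfloor n/m\rfloor$ cycles of length $m$ for the second, all other points being fixed. If the total defect is odd, then $l=2$, and we delete one transposition. The resulting action has degree $n$ and genus $(v-n+1)/2\ge2$.

*Case 2: $v(l)+v(m)\le n+2$.* By the estimates above, neither $l$ nor $m$ lies in $[3,n/2]$. Hence $n/2<m\le(n+7)/2$, and either $l=2$ or $l>n/2$.

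We describe an action by a bipartite ribbon graph, on whose edges $u$ and $v$ act by rotation about the black and white vertices. The degree of a face is the length of the corresponding cycle of $uv$. We need black degrees $1$ or $l$, white degrees $1$ or $m$, and face degrees $1$ or $n$. Let $\Theta$ be the graph given by $u=v=(1\,2\,3\,4\,5)$. It has two vertices, one face and genus 2.

If $l=2$, colour both vertices of $\Theta$ white and put a black vertex in the middle of each edge. Add pendant edges until both white vertices have degree $m$. The face now has degree $2m$. Doubling one pendant edge and deleting another at the same vertex creates a face of degree 1, and lowers the degree of the large face by 1. Do this $2m-n\le7$ times.

If $l>n/2$, attach a path of length two to the white vertex of $\Theta$. Add pendant edges until the four vertices have degrees $l,m,l,m$. The face now has degree $2l+2m-7$. Doubling an edge and deleting a pendant edge at each of its ends creates a face of degree 1, and lowers the degree of the large face by 2. We need $(2l+2m-7-n)/2\le l$ such moves. At least $l-6$ are available on an edge of $\Theta$, and $l-2$ more on the last edge of the path.

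Both graphs have genus 2 and at most $4n$ edges. ∎

## 3. Proof of Theorem D

We may assume that the $w_i$ are cyclically reduced. The first step extends Borel's theorem [Bo] on the dominance of a word map to several words, up to conjugacy and in a suitable dimension.

**Lemma 2.** *For some $N\geq 2$ the following map of complex varieties is dominant:*
$$\Phi:\operatorname{Hom}(F,SL_N)\times SL_N^k\to SL_N^k,\qquad(\rho,(g_i))\mapsto(g_i\rho(w_i)g_i^{-1}).$$

*Proof.* Let $U$ be the set of all cyclic permutations of the $w_i$. The hypotheses imply that $|U|=\sum|w_i|$ and that no two distinct elements of $U$ commute. Thus distinct $u,v\in U$ freely generate a free group, and so do the elements $u^jv^j$, $1\le j\le K$. By Haagerup's inequality [H], the element
$$a_{u,v}=\frac1K\sum_{j=1}^Ku^jv^j$$
has norm at most $2/\sqrt K$ in the regular representation of $F$. Fix $K$ with $2/\sqrt K<1/|U|$.

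We use the following case of a theorem of Bordenave and Collins [BC]. Send the generators of $F$ to independent Haar-random elements of $U(N)$, and let $F$ act on $\mathfrak{sl}_N(\mathbb C)$ by conjugation. Then, almost surely, the norm of a given element of $\mathbb C[F]$ converges as $N\to\infty$ to its norm in the regular representation.

After rescaling the generators, we obtain $\rho:F\to SU(N)$ such that each $a_{u,v}$ acts on $\mathfrak{sl}_N$ with norm less than $1/|U|$. Let $V_u\subset\mathfrak{sl}_N$ be the subspace fixed by $u$. For $\xi\in V_u$ and $\eta\in V_v$ with $u\neq v$,
$$|\langle\eta,\xi\rangle|=|\langle a_{u,v}\eta,\xi\rangle|\le\|\xi\|\,\|\eta\|/|U| .$$
It follows that the subspaces $V_u$ are linearly independent: pair a vanishing sum with its longest term.

We show that $d\Phi$ is onto at $(\rho,1)$. Identify covectors on $SL_N$ with $\mathfrak{sl}_N$, using right translation and the trace form. Suppose that $(\xi_1,\dots,\xi_k)$ annihilates the image of $d\Phi$. Varying $g_i$ shows that $\xi_i\in V_{w_i}$. Varying the image of a generator $x$ gives
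$$\sum_i\ \sum_{x^{\pm1}\text{ in }w_i}\pm\,\rho(p)^{-1}\xi_i\,\rho(p)=0 .$$
Here $p$ is the prefix of $w_i$ that ends just before the occurrence of $x$, or just after the occurrence of $x^{-1}$.

The term for $p$ lies in $V_{p^{-1}w_ip}$. Since the words are cyclically reduced, distinct occurrences give distinct elements of $U$. So every term vanishes, and every $\xi_i$ is zero. ∎

**Lemma 3.** *There is $C$ such that, for all $n_i\ge C$, the group $F$ has a quotient of order at most $(\max n_i)^C$ in which each $w_i$ has order exactly $n_i$.*

*Proof.* Let $T\subset SL_N$ be the diagonal torus. The image of $\Phi$ contains a dense open set invariant under conjugation in each factor. This set meets $T^k$, so $\Phi^{-1}(T^k)\to T^k$ is dominant.

This map is defined over $\mathbb Q$. Hence the generic point of $T^k$ has a preimage whose matrix entries are algebraic over $\mathbb Q(t_{ij})$, where $t_{i1},\dots,t_{i,N-1}$ are the first $N-1$ diagonal entries in the $i$-th factor. Choose a nonzero $f\in\mathbb Z[t_{ij}]$ such that these matrix entries are integral over $\mathcal R=\mathbb Z[t_{ij}^{\pm1},1/f]$. They generate a ring $\mathcal R'$ that is spanned over $\mathcal R$ by finitely many elements, say $D$. By lying over, every homomorphism $\mathcal R\to\mathbb F_\ell$ extends to a homomorphism from $\mathcal R'$ to a field with at most $\ell^D$ elements.

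By Linnik's theorem there is a prime $\ell\equiv1 \pmod{n_1\cdots n_k}$ bounded by a fixed power of $n_1\cdots n_k$. If all $n_i$ are large, then $f\not\equiv0\pmod\ell$, and $\mathbb F_\ell$ has more than $\deg f$ primitive $n_i$-th roots of unity for each $i$. We can therefore specialize each $t_{ij}$ to a primitive $n_i$-th root of unity so that $f\ne0$.

This gives a representation of $F$ in $SL_N$ over a field of size at most $\ell^D$. In it, $w_i$ is conjugate to a diagonal matrix of order $n_i$. ∎

The last step makes the Baumslag–Pride argument [BP] quantitative. Koberda [K] did this for a fixed number of generators, but we need a bound independent of that number.

**Lemma 4.** *Suppose that $H$ has a presentation with $g\geq2$ generators and $J\le(g-1)/4$ relators, each of length at most $B$, where $B\geq1$. Then $d(H)\le4(B^2+1)$.*

*Proof.* There are $(B+1)^g$ ways to give the generators weights in $\{0,\dots,B\}$. They produce at most $(B^2+1)^J<(B+1)^g$ lists of relator weights. Subtract two assignments with the same list, divide by the greatest common divisor, and invert generators where necessary. This gives an epimorphism $\varphi:H\to\mathbb Z$ with values in $[0,B]$ on the generators.

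Repeatedly replace a generator $x$ by $xy^{-1}$, where $y$ is another generator with $\varphi(x)\ge\varphi(y)>0$. We end with generators $t,x_1,\dots,x_{g-1}$ such that $\varphi(t)=1$ and $\varphi(x_i)=0$. Each old generator is a positive word in the new ones, so it contains $t$ at most $B$ times. Each relator therefore contains $t^{\pm1}$ at most $B^2$ times.

Put $E=B^2+1$. The subgroup $\varphi^{-1}(4E\mathbb Z)$, modulo the normal closure of $t^{4E}$, is generated by the elements $t^jx_it^{-j}$ with $j\in\mathbb Z/4E$. Its relators are the shifts of the old ones, and each involves only values of $j$ from a run of $E$ consecutive values.

Kill the generators with $j\in[E,2E)\cup[3E,4E)$. The quotient is a free product of two groups. Each has $(g-1)E$ generators and at most $2EJ<(g-1)E$ relators, so each maps onto $\mathbb Z$. ∎

*Proof of Theorem D.* Let $G=F/\langle\!\langle w_i^{n_i}\rangle\!\rangle$. Let $H$ be the kernel of the map from $G$ onto the finite group of Lemma 3, and let $I$ be its index. Then $H$ has a presentation with $(r-1)I+1$ Schreier generators and one relator for each $w_i$-cycle in the Cayley graph of the finite group. There are $\sum I/n_i$ relators, each of length at most $\max n_i|w_i|$. If all $n_i\ge4k$, Lemma 4 applies, and $d(G)\le I\,d(H)$ is polynomially bounded. ∎

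## 4. Proof of Theorem A

### A map to a pair of pants

For a finite-index subgroup $\Lambda\subset\mathbb Z^2$, put
$$A=\mathbb Z^2/\Lambda\ \subset\ T=\mathbb R^2/\Lambda,\qquad\Gamma_\Lambda=\{g\in SL_2(\mathbb Z):(g-1)\mathbb Z^2\subset\Lambda\}.$$
Choose $c\in A$ and put $\iota(z)=c-z$. The group $\Gamma_\Lambda$ acts on $T$, fixes $A$ pointwise and commutes with $\iota$. So it acts on the sphere $S=T/\iota$, fixing the image $\bar A$ of $A$ pointwise.

Choose three distinct points $a_0,a_1,a_2\in\bar A$. We call $(\Lambda,c,a_0,a_1,a_2)$ a *marking*. Let $\Sigma$ be the pair of pants obtained from $S$ by replacing each $a_i$ by its circle of rays. Let $x_0,x_1,x_2\in\pi_1\Sigma\cong F_2$ be the boundary loops.

Let $h\in\Gamma_\Lambda$. The mapping torus $M'$ of $h$ on $T\setminus A$ covers the interior of $M_h$ with degree $|A|$, and each end maps homeomorphically. So this cover extends over every filling.

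The action of $h$ on $\Sigma$ preserves orientation and each boundary circle, so it is isotopic to the identity. An isotopy identifies its mapping torus with $\Sigma\times S^1$, and we obtain maps
$$M'\to\Sigma\times S^1\to\Sigma .$$
The composite is onto on fundamental groups. Indeed, at least one of the four branch points of $T\to S$ lies in the interior of $\Sigma$, and loops based there lift to loops. Removing finitely many further points upstairs does not affect surjectivity.

Consider the images of the filling curves.

- At an end over $a_i$, the filling curve maps to a conjugate of $x_i^{\phi_i(\mu,\lambda)}$. Here $\phi_i$ is an integral linear form in which $\lambda$ has coefficient $\pm1$ or $\pm2$. If two ends lie over $a_i$, they give the same form. This is because $\iota$ exchanges them and covers the involution $-1$ of $M_h$, which acts trivially on $H_1(\partial M_h)$.
- At an end over any other point $a\in\bar A$, the filling curve maps to a conjugate of $w_a^{\pm\mu}$, where $w_a\in\pi_1\Sigma$ is the projection of the closed orbit of $a$.

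Thus $\pi_1M_h(\mu,\lambda)$ has a subgroup of index $|A|$ that maps onto
$$\pi_1\Sigma\,/\,\langle\!\langle x_0^{\phi_0},\,x_1^{\phi_1},\,x_2^{\phi_2},\,w_a^{\mu}\rangle\!\rangle .$$

Call the marking *good for $h$* if no $w_a$ is conjugate to a nonzero power of an $x_i$. In that case, discard the trivial $w_a$, replace the others by their primitive roots, and discard repetitions up to conjugacy and inversion. Theorem D then applies. Together with Lemma 1, this proves the following.

**Proposition 5.** *If the marking is good for $h$, there is $C$ such that $d(M_h(\mu,\lambda))\le(|\mu|+|\lambda|)^C$ whenever $|\mu|$ and all $|\phi_i(\mu,\lambda)|$ are at least $C$. If $|\bar A|=3$, there is $C$ such that $d(M_h(\mu,\lambda))\le C(|\mu|+|\lambda|)$ whenever all $|\phi_i(\mu,\lambda)|\ge4$.*

The Birman exact sequence identifies the pure mapping class group of $(S;a_0,a_1,a_2,a)$ with $\pi_1\Sigma$. Under this identification $h$ corresponds to $w_a$, up to conjugacy and inversion. The Dehn twist about a curve enclosing $a$ and $a_i$ corresponds to a conjugate of $x_i^{\pm1}$.

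*Proof of Theorem A(3).* The group $\mathbb Z^2/(h-1)\mathbb Z^2$ has order $|\operatorname{tr}h-2|$. So we can choose $\Lambda$ with $h\in\Gamma_\Lambda$ and with $|A|$ equal to the given modulus.

If $A$ is $\mathbb Z/4$ or $\mathbb Z/5$, take $c=0$. If $A=\mathbb Z/6$, take $c$ to be a generator. In these cases $|\bar A|=3$.

In the remaining case $\Lambda=2\mathbb Z^2$. Take $c=0$, so that $\bar A$ consists of the four branch points. If the marking were not good, $h$ would act on $S\setminus\bar A$ as a power of a Dehn twist. It would then preserve a slope on $T$, which is impossible for hyperbolic $h$.

Now apply Proposition 5. ∎

### Generic monodromies

A *prime marking* is one in which $A$ has prime order $\ell\ge7$, $c=0$, and $a_j$ is the image of $je$ for a generator $e$ of $A$. Thus $\bar A=\{a_0,\dots,a_{(\ell-1)/2}\}$.

For a primitive vector $v\in\mathbb Z^2$ lying in $\Lambda$, the shear $T_v(z)=z+\det(v,z)v$ belongs to $\Gamma_\Lambda$. The function $\det(v,\cdot):T\to\mathbb R/\ell\mathbb Z$ induces a *height* $S\to[0,\ell/2]$. The shear fixes each integer level pointwise, and acts as a Dehn twist between consecutive integer levels. All these twists have the same sign.

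The height of $a_j$ is the distance from $\kappa j$ to $\ell\mathbb Z$, where $\kappa=\det(v,e)$. These heights are distinct integers. We can choose $v$ so that $\kappa$ is any given unit modulo $\ell$.

**Lemma 6.** *A prime marking is good for almost every $h\in\Gamma_\Lambda$.*

*Proof.* Fix $j\ge3$. The Birman isomorphism gives a homomorphism $\chi:\Gamma_\Lambda\to H_1(\Sigma)\cong\mathbb Z^2$ with $\chi(h)=\pm[w_{a_j}]$.

On $(S;a_0,a_1,a_2,a_j)$, the shear $T_v$ is a nonzero power of the twist about a curve separating the two lower points from the two upper points. If $\kappa=1$, this curve pairs $a_j$ with $a_2$. If $\kappa j\equiv1$, it pairs $a_j$ with $a_0$. So the image of $\chi$ contains nonzero multiples of $[x_2]$ and of $[x_0]$, and has finite index.

For every large prime $p$, the map $\chi$ is therefore onto modulo $p$. The multiples of the three classes $[x_i]$ make up a proportion at most $3/p$ of $\mathbb F_p^2$. So the set of $h$ for which $w_{a_j}$ is conjugate to a power of some $x_i$ is negligible. ∎

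**Lemma 7.** *Take a prime marking, and a second marking whose group $A'=\mathbb Z^2/\Lambda'$ is cyclic of order $n$ prime to $\ell$. Let $\phi_i$ and $\phi'_j$ be their linear forms. For almost every $h\in\Gamma_\Lambda\cap\Gamma_{\Lambda'}$, no $\phi_i$ is proportional to any $\phi_j'$.*

*Proof.* The boundary circle of $\Sigma$ at $a_i$ is the circle of rays in $\mathbb R^2$, or its quotient by $\pm1$. For $g\in\Gamma_\Lambda$, an isotopy of $g|_\Sigma$ to the identity therefore selects, at $a_i$, a lift of the action of $g$ on $\mathbb{RP}^1$ to the universal cover $\mathbb R$. Since $\pi_1\Sigma$ has trivial centre, this lift does not depend on the isotopy. So it is multiplicative in $g$.

The lifts selected at $a_i$ and $a_j'$ differ by some number $\tau_{ij}(g)$ of half turns. Half turns commute with all these lifts, so $\tau_{ij}:\Gamma_\Lambda\cap\Gamma_{\Lambda'}\to\mathbb Z$ is a homomorphism.

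A lift of $h$ determines a class in $H_1(\partial M_h;\mathbb Q)$ of degree one over the base circle. Changing the lift by $k$ half turns changes this class by $\pm k\beta/2$. The lift selected at $a_i$ gives the $S^1$ factor of $\Sigma\times S^1$, which spans the kernel of $\phi_i$. Hence $\phi_i$ and $\phi'_j$ are proportional only if $\tau_{ij}(h)=0$. The kernel of a nonzero homomorphism to $\mathbb Z$ is negligible, so it suffices to show that $\tau_{ij}\ne0$.

Choose $\kappa$ so that $a_i$ is the highest or the lowest of $a_0,a_1,a_2$. For $i=0,2$ take $\kappa=1$, and for $i=1$ take $2\kappa\equiv1$. By the Chinese remainder theorem we can choose a primitive $v\in\Lambda$ that has this $\kappa$ and generates $A'$. Put $g=T_v^n\in\Gamma_\Lambda\cap\Gamma_{\Lambda'}$.

Since $v$ generates $A'$, the image of the line $\mathbb Rv$ in the second sphere is an arc through all three marked points. It is fixed pointwise by $g$, and its complement is a disc. So the lift selected at $a_j'$ fixes the lifts of the direction $v$.

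In the first sphere, $a_i$ is separated from the other two marked points by a positive number of Dehn twists, all of the same sign. An isotopy to the identity must undo these by turning the boundary circle at $a_i$. So the lift selected at $a_i$ moves the lifts of the direction $v$. Hence $\tau_{ij}(g)\ne0$. ∎

*Proof of Theorem A(1) and A(2).* The matrices of trace 2 make up a proportion $\ell/(\ell^2-1)$ of $SL_2(\mathbb F_\ell)$, and reductions modulo distinct primes are independent. This gives the density $13/32$. Since $\sum1/\ell$ diverges, it also shows that the density of those $h$ for which $\operatorname{tr}h-2$ has fewer than two prime divisors in $[7,B]$ tends to 0 as $B\to\infty$.

For each $B$ there are only finitely many prime markings with $\ell\le B$. By Lemmas 6 and 7, almost every $h$ therefore has two good prime markings with no $\phi_i$ proportional to any $\phi'_j$. Two non-parallel strips share only finitely many lattice points. So Proposition 5 applies to one of the two markings whenever $|\mu|$ is large. This proves (1).

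For (2), use one good prime marking together with the marking of order 5 or 6 from the proof of A(3). The second marking fails only on the strips $|\phi'_j|\le3$. These are not parallel to the line $\mu=0$. By Lemma 7, for almost every $h$ they are not parallel to any line $\phi_i=0$ either. So both markings fail for only finitely many slopes. ∎

## 5. Proof of Theorem B

The following group encodes Masters's cut-and-paste relations:
$$K_m(P,Q)=\langle\sigma_i\ (i\in\mathbb Z/m)\mid[\sigma_i,\sigma_{i+1}],\ \sigma_i^P(\sigma_{i-1}\sigma_{i+1})^Q\rangle .$$
Form the semidirect product with $\langle y\mid y^m\rangle$, where $y\sigma_iy^{-1}=\sigma_{i+1}$.

Let $h$ be as in (1), and put $P=R\mu-2\lambda$ and $Q=\lambda$. Consider the assignment
$$x\mapsto\sigma_{-1}^{-1}\sigma_0,\qquad y\mapsto y,\qquad\alpha\mapsto\sigma_0^R .$$
It turns $D_x$ into the conjugation $g\mapsto\sigma_0^{-1}g\sigma_0$, and $D_y^m$ into the identity. It sends $\beta$ to $\sigma_0^{-2}\sigma_{-1}\sigma_1$. So it defines a homomorphism on $\pi_1M_h(\mu,\lambda)$.

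The preimage of $K_m(P,Q)$ has index $m$, and its image contains every $\sigma_{i-1}^{-1}\sigma_i$. Therefore
$$d(M_h(\mu,\lambda))\le m\,d(\bar K) \tag{2}$$
for every quotient $\bar K$ of $K_m(P,Q)$ in which some $\sigma_i$ is trivial.

We build such quotients from the *blocks* in the following table, where $\varepsilon=\pm1$. In the last two rows we require $\gcd(P,Q)=1$, and $e$ is defined by $Qe\equiv-P \pmod N$.

| width | entries | sign | modulus $N$ |
|---|---|---|---|
| 2 | $(1)$ | $+$ | $P$ |
| 3 | $(1,\varepsilon)$ | $\varepsilon$ | $P+\varepsilon Q$ |
| 4 | $(1,e,1)$ | $+$ | $P^2-2Q^2$ |
| 5 | $(1,e,\varepsilon e,\varepsilon)$ | $\varepsilon$ | $P^2+\varepsilon PQ-Q^2$ |

In each row the entries $e_i$, padded with a zero at both ends, satisfy
$$Pe_i+Q(e_{i-1}+e_{i+1})\equiv0\pmod N. \tag{3}$$

**Lemma 8.** *Suppose that $m$ is the sum of the widths of a list of blocks, an even number of which have sign $+$. Suppose that the list is divided into two nonempty classes, with moduli $N_1$ and $N_2$ respectively. Then $K_m(P,Q)$ maps onto $\Delta(|N_1|,|N_2|,|Q|)$, killing some $\sigma_i$.*

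*Proof.* Write the triangle group as $\langle u,v\mid u^{N_1},v^{N_2},(uv^{-1})^Q\rangle$. Arrange the blocks around $\mathbb Z/m$, with one separating position between consecutive blocks. Send the generators at the separating positions to 1.

Let $\varepsilon_j$ be the sign of the $j$-th block. By the parity hypothesis we can choose signs $\eta_j$ with $\eta_{j+1}=-\varepsilon_j\eta_j$ all the way around. In the $j$-th block, send the generator with entry $e_i$ to $u^{\eta_je_i}$ or $v^{\eta_je_i}$, according to the class of the block.

The commutation relations clearly hold. The other relations hold inside the blocks by (3). At a separating position, the product of the two neighbours is trivial or conjugate to $(uv^{-1})^{\pm1}$, so the relation holds there too. ∎

We write $3^+$, $5^-$ and so on for a block of given width and sign. Every $m\ge4$ other than 5 can be written as
$$m=4a+3b,\qquad a,b\ge0,\qquad 2a+b\ge2. \tag{4}$$
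This gives a list of $2a$ blocks of width 2 and $b$ blocks $3^-$. Their moduli are $P$ and $P-Q$.

*Proof of Theorem B.* By (2) and Lemmas 1 and 8, it suffices to find lists that give hyperbolic triangle groups.

In case (iii), use two blocks of width 2. This gives $\Delta(|P|,|P|,|Q|)$. In case (ii), write $m=2a+3b$ with $a$ odd and $b\in\{1,3\}$, and use blocks $2$ and $3^+$. This gives $\Delta(|P|,|P+Q|,|Q|)$. Part 1 follows.

Now let $m\ge6$ and $|Q|\ge2$. Suppose first that $R\ne0$. Discarding finitely many slopes, we may assume that $|P|+|Q|$ is large and that $P\neq0$ and $P\neq Q$.

If $|P|\ge3$ and $|P-Q|\ge3$, use (4). The resulting triple is hyperbolic, because either $|Q|\ge4$ or both moduli are large. This gives the linear bound.

Otherwise $|P|$ or $|P-Q|$ is 1 or 2, so $\gcd(P,Q)\le2$. If the greatest common divisor is 2, pass to the quotient $K_m(P/2,Q/2)$. Now $P$ and $Q$ are coprime, $|Q|$ is large, and $P/Q$ is close to 0 or 1. So the blocks $3^+$, $4$ and $5^\pm$ all have large moduli, of size $O(L^2)$.

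If $6j\le m\le8j$ for some $j$, use $2j$ blocks of types $3^+$ and $4$. The only other values of $m$ are
$$9=4+5^+,\qquad10=5^++5^+,\qquad11=2\cdot3^++5^-,\qquad17=4\cdot3^++5^- .$$
This gives the quadratic bound.

Finally suppose that $R=0$, so that $|P|=2|Q|$ and $|P-Q|=3|Q|$. Then (4) gives a hyperbolic triple unless $|Q|=2$ and $b=0$. We can take $b\ge1$ unless $m=8$.

If $m=8$ and $|Q|=2$, kill the even-numbered generators and send $\sigma_1,\sigma_3,\sigma_5,\sigma_7$ to $u,z,u',z$. The quotient is the amalgam of two copies of $\Delta(4,4,2)$ over $\langle z\rangle$. Each copy maps onto the affine group of $\mathbb F_5$, by $z(\xi)=2\xi$ and $u(\xi)=2\xi+1$. The resulting amalgam of two groups of order 20 over $\mathbb Z/4$ is a fixed group with a nonabelian free subgroup of finite index. Now apply (2). ∎

## 6. Proof of Theorem C

### Three quotients

Put $\ell(y,z)=y^{-1}z^{-1}yz\,y^{-1}zyz^{-1}$. The two-bridge presentation of the Whitehead link group is $\langle y,z\mid[y,\ell(y,z)]\rangle$. The meridians are $y$ and $z$, and their longitudes are $\ell(y,z)$ and $\ell(z,y)$. The group of $W(r/s,p/q)$ is obtained by adding the relations
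$$y^r\ell(y,z)^s=1,\qquad z^p\ell(z,y)^q=1 .$$
The two slopes play symmetric roles. Setting $\alpha=z$ and $x=y^{-1}z^{-1}yz$ identifies the integer filling $r$ of the first cusp with the bundle of monodromy $D_xD_y^{-r}$.

In any group,
$$\ell(ab^2,ab)=b^{-2}a^{-1}ba^2ba^{-1},\qquad\ell(ab,ab^2)=b^{-1}a^{-1}b^{-1}ab^3ab^{-1}a^{-1}.$$
If $a^2=b^4=1$, these words equal $(ab^2)^{-2}$ and $(ab)^{-4}$. If $a^3=b^3=1$, they equal $(ab^2)^{-3}$ and $(ab)^{-3}$. Define
$$G(n,t)=\langle a,b\mid a^2,b^4,(ab)^n,(ab^2)^t\rangle,\qquad G'(n,t)=\langle a,b\mid a^3,b^3,(ab)^n,(ab^{-1})^t\rangle .$$
Sending $y,z$ to $ab^2,ab$ in either order, we see that $\pi_1W(r/s,p/q)$ maps onto each of
$$G(|p-4q|,|r-2s|),\qquad G(|r-4s|,|p-2q|),\qquad G'(|r-3s|,|p-3q|). \tag{5}$$
Quotients of this kind, coming from Seifert fibred fillings, were used in [DT]. For the quotient $\mathbb Z/3*\mathbb Z/3$ see also [GW].

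If $m\mid r$, we can also map to the semidirect product of Section 5, by $y\mapsto y$ and $z\mapsto\sigma_0$. This sends $\ell(y,z)$ to 1 and $\ell(z,y)$ to $\sigma_0^{-2}\sigma_{-1}\sigma_1$. Together with the symmetric statement, it gives, for $r\neq 0$ and $p\ne0$ respectively,
$$d(W(r/s,p/q))\le|r|\,d\big(K_{|r|}(p-2q,q)\big),\qquad d(W(r/s,p/q))\le|p|\,d\big(K_{|p|}(r-2s,s)\big). \tag{6}$$

### Small actions

We now construct small actions of the groups in (5), in the spirit of the coset diagrams of Higman and Conder.

A *labelled action* of a group $G$ on a finite set $X$, with labels in a group $\Gamma$, is an action on $X\times\Gamma$ in which each generator $g$ acts by $(j,\gamma)\mapsto(gj,\nu_g(j)\gamma)$. Suppose that the moves with trivial label connect $X$, and that the labels generate $\Gamma$. Then the stabilizer of a point of $X$ maps onto $\Gamma$, so
$$d(G)\le|X|\,d(\Gamma).$$
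We use this with $d(F_2)=1$, $d(\mathbb Z/2*\mathbb Z/2*\mathbb Z/2)\le2$ and $d(\mathbb Z/3*\mathbb Z/3)\le3$. Labels that are not mentioned are trivial. Permutations are composed from right to left.

**Lemma 9.** *For each $t\ge3$ and all sufficiently large $n$, $d(G(n,t))\le3n$. Moreover $d(G(n,3))\le2n$ for $n\ge336$.*

*Proof.* Replacing $t$ by a divisor, assume that $t=4$ or that $t\geq 3$ is odd.

Consider connected ribbon graphs with vertices of valence 1, 2 or 4, in which free half-edges are allowed. On the set of half-edges, let $b$ be rotation about the vertices. Let $a$ exchange the two halves of each edge and fix the free half-edges. Then $a^2=b^4=1$. The *faces* are the cycles of $ab$.

The *strands* are the orbits of $\langle a,b^2\rangle$. They go straight through 4-valent vertices, and they end at other vertices and at free half-edges. The relation $(ab^2)^t=1$ holds if every strand is a segment with $1$ or $t$ half-edges, or a circle with $2t$ half-edges.

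*Joining* two univalent vertices into one bivalent vertex does not change the strands. If the two vertices lie on different faces, it merges those faces.

We first construct a *piece*: a graph satisfying the strand condition, with one long face that contains at least three univalent vertices, and with all other faces of length 1.

- For $t=3$, take two circles crossing once. They have a single face. Cross each circle with two short segments, each having a univalent vertex at one end and a free half-edge at the other. The result has one face, of length 24, and four univalent vertices.
- For $t=4$, take one 4-valent vertex joined to four univalent vertices.
- For $t=5$, take the five slightly extended sides of a plane pentagon. Going around the pentagon, let each begin with a free half-edge and end at a univalent vertex. Reverse the cyclic order at one crossing, so that its two stubs point inwards. There are two faces, and each contains a univalent vertex. Join one vertex from each face. One face and three univalent vertices remain.
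- To pass from $t$ to $t+4$, insert one curl in each segment and two in each circle. A curl is a new 4-valent vertex with a loop joining two adjacent half-edges. It adds four half-edges to its strand and three to the long face, and it creates one face of length 1.

Let $f$ be the length of the long face of the piece, and put $j=\lfloor n/f\rfloor$. Join $j$ pieces in a row. There is now one long face, of length $jf$, with at least $j+2$ univalent vertices.

Adding a free half-edge at a univalent vertex lengthens this face by 1, and creates a strand with one half-edge. Do this $n-jf<f$ times. We obtain an action of $G(n,t)$ on at most $4n/3$ points.

If $n$ is large, six univalent vertices remain. Label the move $b$ at these vertices by $u,u,v,v,w,w$, in their order along the long face, where $u,v,w$ are the generators of $\mathbb Z/2*\mathbb Z/2*\mathbb Z/2$. Then $a$ and $b^2$ are unlabelled, and the product of the labels around each face is trivial. So all the relations still hold, and $d(G(n,t))\le8n/3$.

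For $t=3$ there are exactly $n$ points, and the row has $2j+2$ univalent vertices. We need at most $23+6$ of them, so $j\ge14$ suffices. ∎

Two further constructions are needed, for $r/s=-2$ and $r/s=-3$.

**Lemma 10.** *For $k\ge27$, $d(G(6,k))\le6(k+2)$.*

*Proof.* The kernel of the map to $\mathbb Z/2$ given by $a\mapsto0$, $b\mapsto1$ is generated by $a$, $a'=bab^{-1}$ and $c=b^2$. With $\theta=ca$, it has the presentation
$$\langle\theta,c,a'\mid\theta^k,\ c^2,\ (c\theta)^2,\ a'^2,\ (\theta a')^3,\ (a'c)^k\rangle .$$

Let $X=\{1,\dots,k\}\sqcup E$, where $E$ is empty or equal to $\{\infty,\infty'\}$. Put $\theta(j)=j+1$ and $c(j)=-j$ modulo $k$. Let $\theta$ fix the points of $E$, and let $c$ exchange them. We seek an involution $a'$ with the following properties:

- $(\theta a')^3=1$ and $a'(1)=k$;
- the $\langle a',c\rangle$-orbit of $k$ is a path with $k$ points;
- if $E\ne\emptyset$, the two remaining points are exchanged by both $a'$ and $c$.

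These properties imply all the relations. Here are solutions in each residue class modulo 4.

| $k$ | $a'$ | path |
|---|---|---|
| 2 | $(1\ 2)$ | $2,1$ |
| 5 | $(1\ 5)(3\ 4)$ | $5,1,4,3,2$ |
| 12 | $(1\ 12)(2\ 8)(3\ 4)(5\ 7)(6\ \infty)(9\ 11)(10\ \infty')$ | $12,1,11,9,3,4,8,2,10,\infty',\infty,6$ |
| 15 | $(1\ 15)(2\ 11)(3\ 4)(5\ 10)(6\ 8)(7\ \infty)(12\ 14)(13\ \infty')$ | $15,1,14,12,3,4,11,2,13,\infty',\infty,7,8,6,9$ |

To pass from $k$ to $k+4$, enlarge the circle to $\{-2,\dots,k+1\}$ modulo $k+4$. Put $c(j)=k-j$, and extend $a'$ by $(-1\ \ 0)(-2\ \ k{+}1)$.

The fixed point 1 of $\theta a'$ is replaced by the 3-cycle $1\to k+1\to-1\to1$, and $0$ and $-2$ are new fixed points. The path is prolonged from $k$ through $0,-1,k+1,-2$. Renumbering by $j\mapsto-2-j$ restores the required form. It inverts $\theta$, which does not affect the relations.

Now label $a'$ by elements $\nu(j)\in\langle u,v\mid u^3,v^3\rangle$, with $\nu(a'j)=\nu(j)^{-1}$. Start with trivial labels. A step preserves the relation $(\theta a')^3=1$ provided that $\nu(-1)\nu(k+1)\nu(1)=1$ and that the new labels have cube 1.

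In successive steps take $\nu(k+1)=u,1,v,1,1,\dots$. At each step $\nu(1)$ is the previous choice, so $\nu(-1)$ is forced to be a power of $u$ or of $v$, as required. The relation $(a'c)^k=1$ survives because all labels lie on the edges of a path.

Every $k\ge27$ is reached after at least three steps, so both $u$ and $v$ occur. Hence $d(G(6,k))\le2\cdot3\,(k+2)$. ∎

**Lemma 11.** *For $k\ge18$, $d(G'(6,k))\le3k$.*

*Proof.* The kernel of the map to $\mathbb Z/3$ given by $a,b\mapsto1$ is generated by the elements $g_i=a^i(ba^{-1})a^{-i}$. We have $b^3=g_0g_1g_2$ and $(ab)^3=g_1g_0g_2$. So the kernel is
$$\langle g_0,g_1\mid g_0^k,\ g_1^k,\ (g_0g_1)^k,\ (g_1g_0g_1^{-1}g_0^{-1})^2\rangle .$$

On $\mathbb Z/k$ put $\theta(j)=j+1$ and $\omega=(0\ 4)(2\ 6)(8\ 12)(10\ 14)$. Label the moves $0\to4$ and $8\to12$ of $\omega$ by the two generators of $F_2$, and the reverse moves by their inverses. Let $g_0=\theta$ and $g_1=\omega\theta$.

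The commutator is $\omega\cdot\theta\omega\theta^{-1}$. This is a product of two involutions with disjoint supports, so its square is trivial.

The permutations $\omega\theta$ and $\omega\theta^2$ contain the runs
$$-1,4,5,2,3,0,1,6,7\qquad\text{and}\qquad-2,4,2,0,6$$
respectively, together with the translates of these runs by 8. Elsewhere they agree with $\theta$ and $\theta^2$. So they have the same cycle lengths as $\theta$ and $\theta^2$, and the labels cancel along each run. Since $g_0g_1$ is conjugate to $\omega\theta^2$, all the relations hold. ∎

### Conclusion

Fix $r/s$ with $s\geq1$ and $|r-2s|\ge3$. By Lemma 9 and the first group in (5), the required bound holds whenever $|p-4q|$ is large.

The slope $r/s=-1$ gives the figure-eight knot. This knot is amphichiral, so we may choose the sign of $q$ so that $|p-4q|=|p|+4|q|$. Lemma 9 with $t=3$ then gives the explicit bound in Theorem C.

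For the other values of $r/s$, it remains to treat slopes with $p=4q+O(1)$ and $|q|$ large. There are four cases.

*Case $|r|\ge4$.* Use the first inequality in (6), with $P=p-2q$ and $Q=q$. The numbers $|P|$, $|P\pm Q|$ and $|Q|$ are all large and of size $O(|q|)$. Apply Lemma 8 to the list (4), or to $2+3^+$ if $|r|=5$. Lemma 1 then gives a linear bound.

*Case $s\ge2$.* Use the second inequality in (6), with $P=r-2s$ and $Q=s$. These are coprime. For a suitable sign $\varepsilon$, the block $5^\varepsilon$ has modulus of absolute value
$$N=|P^2-Q^2|+|PQ|\ge11 .$$
Every large $m$ has the form $2a+5b$ with $a,b\ge1$ and $a$ even. It also has this form with $a+b$ even. So, whichever sign $\varepsilon$ is, Lemma 8 maps $K_{|p|}(P,Q)$ onto the fixed hyperbolic triangle group $\Delta(|P|,N,Q)$. The bound is $O(|p|)$.

*Case $r/s=-2$.* The second group in (5) is $G(6,|p-2q|)$. Apply Lemma 10.

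*Case $r/s=-3$.* The third group in (5) is $G'(6,|p-3q|)$. Apply Lemma 11.

This proves Theorem C. ∎
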